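\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{wolffideal}{Wolff's ideal theorem}
\newtheorem*{twogen}{The two-generator theorem}
\newtheorem*{slicecounter}{The slice regular counterexample}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\rd}{\mathrm d}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The generalized corona problem]
{The generalized corona problem for holomorphic and slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for any finite number of generators, the ideals of
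$H^\infty(\D)$ in which the bound $|f|\le C\sum_\ell|f_\ell|$ implies
membership. They are exactly the products of a principal ideal and finitely
many ideals with generators $b,u$, where $b$ is an interpolating Blaschke
product. The case of two generators is due to Gorkin, Mortini and Nicolau.
We also solve the problem for matrix equations. There the answer consists
of a Carleson condition and a local degree condition on the curvature of
the generators. This characterizes the finitely generated right ideals of
bounded slice regular functions in which pointwise domination implies
membership. If slice regular generators are uniformly nonzero somewhere on
every conjugacy sphere, then either every dominated function lies in their
right ideal, or some dominated function has no power in it.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Write $H^\infty$ for the algebra of bounded holomorphic functions on the
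unit disk $\D$. Functions $f_1,\ldots,f_n\in H^\infty$ determine two ideals,
\begin{align*}
 I(f_1,\ldots,f_n)&=\sum_{\ell=1}^n f_\ell H^\infty,\\
 J(f_1,\ldots,f_n)&=\Big\{f\in H^\infty:
 |f|\le C\sum_{\ell=1}^n|f_\ell|\text{ for some }C\Big\}.
\end{align*}
Clearly $I\subset J$. Carleson's corona theorem \cite{C} says that $I=J$
when $1\in J$, and Rao \cite{Rao} showed that the two ideals can differ.
The difference disappears after cubing; see \cite[Chapter~VIII]{G}.

\begin{wolffideal}
If $f\in J(f_1,\ldots,f_n)$, then $f^3\in I(f_1,\ldots,f_n)$.
\end{wolffideal}

Treil showed that the square is not enough \cite{Tr}, and that quadratic
domination with a Dini factor implies membership \cite{Tr07}.
The positive results above hold for all generators, at the price of asking
more of $f$. The \emph{generalized corona problem} asks for which
generators nothing more is needed, that is, when $I=J$. Equality holds if
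$I$ contains an interpolating Blaschke product \cite{To}. In 1995, Gorkin,
Mortini and Nicolau \cite{GMN} proved the converse for pairs.

\begin{twogen}
Suppose that $f_1,f_2\in H^\infty$ have no noninvertible common factor.
Then $I(f_1,f_2)=J(f_1,f_2)$ if and only if $I(f_1,f_2)$ contains an
interpolating Blaschke product.
\end{twogen}

For $n\ge3$ this condition is no longer necessary, as the ideals
$I(B_1^2,B_1B_2,B_2^2)$ with interpolating $B_1,B_2$ show \cite{GMN}.
We know of no earlier characterization for three or more generators.

The same problem arises in the algebra $H^\infty(\B)$ of bounded slice
regular functions on the quaternionic unit ball, with the slice product
$\ast$; see \cite{GSS}. The corona theorem holds there \cite{CPSW,Lin}.
For $f_1,\ldots,f_n\in H^\infty(\B)$, let $\mathcal I$ be the right ideal
$\sum_\ell f_\ell\ast H^\infty(\B)$, and let $\mathcal J$ be the set of
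$f\in H^\infty(\B)$ with $|f|\le C\sum_\ell|f_\ell|$ on $\B$ for some $C$.
Xu, Yang and Yuan \cite{XYY} proved that $\mathcal I=\mathcal J$ for one
generator, and that even Wolff's theorem fails for two.

\begin{slicecounter}
There are $f_1,f_2\in H^\infty(\B)$ and $f\in\mathcal J$ such that
$f^{\ast N}\notin\mathcal I$ for all $N\ge1$.
\end{slicecounter}

\noindent\textbf{Question: }For which holomorphic or slice regular
generators does pointwise domination imply membership?
\medskip

We answer this question in both settings. For holomorphic functions, the
answer is a factorization.

\begin{thm}\label{t1}
Let $f_1,\ldots,f_n\in H^\infty$, not all zero. Then
$I(f_1,\ldots,f_n)=J(f_1,\ldots,f_n)$ if and only if $I(f_1,\ldots,f_n)$
has the form
\begin{equation}\label{efact}
 u_0\,I(b_1,u_1)\cdots I(b_N,u_N),
\end{equation}
where $N\ge0$, the $b_j$ are interpolating Blaschke products, and
$u_0,\ldots,u_N\in H^\infty$. Moreover, $J(f_1,\ldots,f_n)$ is finitely
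generated if and only if it has the form \eqref{efact}.
\end{thm}

\begin{cor}\label{c1}
\begin{enumerate}
\item If two finitely generated ideals satisfy $I=J$, so does their product.
\item Suppose that $f_1,\ldots,f_n$ have no noninvertible common factor
and satisfy $I=J$. Then
\[
 \inf_{z\in\D}\sum_{\ell=1}^n\sum_{k=0}^{n-1}
 (1-|z|^2)^k\big|f_\ell^{(k)}(z)\big|>0.
\]
\end{enumerate}
\end{cor}

We derive Theorem~\ref{t1} from a criterion for matrices, which can be
tested on the generators. Let $M\in(H^\infty)^{m\times n}$, and assume that
$D_M=(\det MM^*)^{1/2}$ is not identically zero. Put
\[
 I(M)=M(H^\infty)^n,\qquad
 J(M)=\{h\in(H^\infty)^m: hh^*\le C^2MM^*\text{ for some }C\}.
\]
Off the zeros of $D_M$, let $\Pi(z)$ be the orthogonal projection of $\C^n$
onto $(\ker M(z))^\perp$, and define the \emph{curvature measure}
\[
 \rd\kappa=\frac1{2\pi}\Delta\log D_M\,\rd A .
\]
The projection and the density of $\kappa$ extend continuously to $\D$, and
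$\kappa$ has no atoms. Geometrically, $\kappa$ is the area swept out by
$\Pi$ in the Grassmannian, a projective line having area one. Let $\D(a,r)$
be the pseudohyperbolic disk with center $a$ and radius $r$. Consider the
following conditions.
\begin{itemize}
\item[(C)] The measure $(1-|z|)\,\rd\kappa$ is a Carleson measure.
\item[(D)] There is $\eta\in(0,1/4)$ with the following property. If
$a\in\D$, $0<r\le\eta$, and a subspace $W\subset\C^n$ satisfies
\begin{equation}\label{eW}
 |\Pi(z)x|\le\eta|x|,\qquad x\perp W,\ z\in\D(a,2r),
\end{equation}
then $\kappa(\D(a,r))\le\dim W-m+\frac12$.
\end{itemize}
Thus (D) requires that, on small disks, each unit of area be accompanied by
one new linear dimension.

\begin{thm}\label{t2}
Let $M\in(H^\infty)^{m\times n}$ with $D_M\not\equiv0$.
\begin{enumerate}
\item $I(M)=J(M)$ if and only if $M$ satisfies \textup{(C)} and \textup{(D)}.
\item $J(M)$ is a finitely generated $H^\infty$-module if and only if $M$
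satisfies \textup{(C)}.
\end{enumerate}
\end{thm}

Slice regular generators are represented by a $2\times2n$ holomorphic
matrix $M$, defined in \eqref{echi}. For this matrix, $D_M(z)$ is the
product of the minimum and the maximum of $(\sum_\ell|f_\ell|^2)^{1/2}$ on
the conjugacy sphere $[z]$.

\begin{thm}\label{t3}
Let $f_1,\ldots,f_n\in H^\infty(\B)$, not all zero.
\begin{enumerate}
\item $\mathcal I=\mathcal J$ if and only if $M$ satisfies \textup{(C)} and
\textup{(D)}. The right ideal $\mathcal J$ is finitely generated if and only
if $M$ satisfies \textup{(C)}.
\item If the generators map one slice of $\B$ into its complex plane, then
$\mathcal I=\mathcal J$ if and only if their restrictions to that slice
generate an ideal of the form \eqref{efact}.
\item Suppose that
\begin{equation}\label{esphere}
 \inf_{z\in\D}\ \max_{q\in[z]}\sum_{\ell=1}^n|f_\ell(q)|>0.
\end{equation}
If \textup{(C)} or \textup{(D)} fails, there is $f\in\mathcal J$ with
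$f^{\ast N}\notin\mathcal I$ for all $N\ge1$.
\end{enumerate}
\end{thm}

The generators in the counterexample of \cite{XYY} satisfy \eqref{esphere}.
Under that hypothesis, Theorem~\ref{t3} decides exactly when such a
counterexample exists.

The main step is the necessity of (C). Where $\Pi$ turns on very small
scales, we interpolate freely by elements of $J$. The remaining curvature
may be spread thinly over many scales. We replace it by the zeros of two
Blaschke products and form $n+1$ independent elements of $J$ from their
monomials. In both cases, bounded coefficients can oscillate only on a
Carleson set.

The use of monomials in two Blaschke products goes back to Rao \cite{Rao}.
Discretizing a Riesz measure is a standard device; see \cite{HN,LM}.
Carleson conditions on curvature occur in \cite{Tr07,TW}, and ideals
containing Carleson--Newman products are studied in \cite{To2}.

\begin{rem}
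Our model for the statements is Zariski's theory of complete ideals in
two-dimensional regular local rings \cite{Z}, extended to modules by
Kodiyalam \cite{K}. There complete ideals factor into simple ones, and the
number of generators of a complete module is its order plus its rank.
No result of that theory is used below. The sufficiency proof in
Theorem~\ref{t2} uses compactness and gives no explicit bound for the
coefficients.
\end{rem}

Section~\ref{s2} contains the preliminaries. The two directions of
Theorem~\ref{t2} occupy Sections~\ref{s3} and~\ref{s4}. Theorem~\ref{t1} and
Corollary~\ref{c1} are proved in Section~\ref{s5}, and Theorem~\ref{t3} in
Section~\ref{s6}.

\section{Preliminaries}\label{s2}

Positive constants $c,C$, and those implicit in $\asymp$, may depend on the
given functions but not on the points under consideration. All our notions
are invariant under automorphisms of $\D$, so we freely move a chosen point
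to the origin.

\subsection{Potentials and Blaschke products}

Put $\rho(z,w)=|z-w|/|1-\bar wz|$ and $t(z,w)=1-\rho(z,w)^2$. For a positive
measure $\sigma$ on $\D$, define
\[
 U_\sigma(z)=\int t(z,w)\,\rd\sigma(w),\qquad
 V_\sigma(z)=\int\Big(\log\frac1{\rho(z,w)}-\frac{t(z,w)}2\Big)\rd\sigma(w).
\]
The function $U_\sigma$ is bounded exactly when $(1-|w|)\,\rd\sigma$ is a
Carleson measure \cite[Lemma~VI.3.3]{G}. The integrand in $V_\sigma$ is
nonnegative, and is at most $C_\varepsilon t^2$ when $\rho\ge\varepsilon$.
The kernel $t(z,w)$ changes by a bounded factor when either point moves a
bounded hyperbolic distance.

Call $\sigma$ \emph{locally bounded} if $\sup_a\sigma(\D(a,1/2))<\infty$.
Comparison with hyperbolic area then gives
\begin{equation}\label{et2}
 \sup_z\int t(z,w)^2\,\rd\sigma(w)<\infty.
\end{equation}
We identify a sequence with its counting measure, multiplicities included.
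If a Blaschke product $A$ has a locally bounded zero sequence $\Lambda$, then
\begin{equation}\label{eBl}
 |A|\le e^{-U_\Lambda/2}\ \text{ on }\D,\qquad
 |A(z)|\ge c_\varepsilon e^{-U_\Lambda(z)/2}\ \text{ if }
 \rho(z,\Lambda)\ge\varepsilon.
\end{equation}

A sequence $\Lambda$, and its Blaschke product, are called
\emph{Carleson--Newman} if $U_\Lambda$ is bounded. Equivalently, $\Lambda$ is
a finite union of interpolating sequences \cite{MS}. A separated
Carleson--Newman sequence is interpolating, and its Blaschke product $b$
satisfies $|b(z)|\asymp\rho(z,\Lambda)$. By theorems of Carleson and
P.~Beurling \cite[Theorems~VII.1.1 and VII.2.1]{G}, there are then
$\phi_\lambda\in H^\infty$ with
\begin{equation}\label{eBeur}
 \phi_\lambda(\lambda)=1,\qquad \phi_\lambda=0\text{ on }\Lambda\setminus\{\lambda\},
 \qquad \sum_{\lambda\in\Lambda}|\phi_\lambda|\le K,
\end{equation}
where $K$ depends only on the separation constant and on $\sup U_\Lambda$.

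\begin{lem}\label{lcluster}
Let $b$ be a Carleson--Newman product with zeros $\Lambda$, at most $K\ge1$
of them in each disk $\D(a,1/2)$. For $0<\varepsilon<1/(8K)$, put
$\Omega=\bigcup_{\lambda\in\Lambda}\D(\lambda,\varepsilon)$.
\begin{enumerate}
\item Each component of $\Omega$ contains at most $K$ zeros and has
$\rho$-diameter at most $2K\varepsilon$. Outside $\Omega$ we have $|b|\ge c$.
\item Every bounded holomorphic $\varphi$ on $\Omega$ can be written as
$\varphi=g+b\psi$, with $g\in H^\infty$ and $\psi$ bounded and holomorphic
on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
If the disks around $K+1$ zeros had connected union, these zeros would lie
within $2K\varepsilon<1/2$ of one of them. This and \eqref{eBl} give (i).

For (ii), write $b=b_1\cdots b_N$ with interpolating factors. Choose
$g_1\in H^\infty$ equal to $\varphi$ on the zeros of $b_1$. The holomorphic
function $(\varphi-g_1)/b_1$ is bounded on $\Omega$ outside small disks of a
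fixed radius around those zeros, and hence inside them by the maximum
principle. Repeat with this quotient and $b_2$, and so on. After $N$ steps,
$\varphi=g_1+b_1g_2+\cdots+b_1\cdots b_{N-1}g_N+b\psi$.
\end{proof}

\subsection{Reduced matrices}

For $x\in\C^m$, put $|x|_z=\inf\{|v|:M(z)v=x\}$, with
$\inf\varnothing=\infty$. The inequality $xx^*\le C^2M(z)M(z)^*$ is
equivalent to $|x|_z\le C$. Hence $J(M)$ is a Banach space under the norm
\[
 \|h\|_M=\sup_{z\in\D}|h(z)|_z,
\]
and it depends only on $I(M)$. Where $D_M\ne0$, we have
$|M(z)v|_z=|\Pi(z)v|$. For a row $F$, this norm is $|x|_z=|x|/|F(z)|$.

We call $M$ \emph{complete} if $I(M)=J(M)$. The open mapping theorem then
gives a constant $\gamma$ such that every $h\in J(M)$ has a representation
\begin{equation}\label{egamma}
 h=Mg,\qquad \|g\|_\infty\le\gamma\|h\|_M.
\end{equation}

We call $M$ \emph{reduced} if $\|M\|_\infty\le1$, $D_M$ has no zeros, and
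\begin{equation}\label{ered}
 \log D_M(z)=-\int\log\frac1{\rho(z,w)}\,\rd\kappa(w)
 =-\tfrac12U_\kappa(z)-V_\kappa(z).
\end{equation}
By the Cauchy--Binet formula, $D_M$ is the Euclidean norm of the vector of
maximal minors of $M$. Each such minor $d$ satisfies $dI_m=MX$, where $X$ is
built from the adjugate of the corresponding submatrix; compare
\cite{HT,XYY}.

\begin{lem}\label{lred}
\begin{enumerate}
\item If $D_M\not\equiv0$, then $M=LM_0$, where $M_0$ is reduced,
$L\in(H^\infty)^{m\times m}$ and $\det L\not\equiv0$. The matrices $M$ and
$M_0$ have the same $\Pi$ and $\kappa$, and
$I(M)=LI(M_0)$, $J(M)=LJ(M_0)$.
\item If $M$ is reduced, $\varphi\in H^\infty$ and $|\varphi|\ge cD_M$, then
$|\varphi|\ge c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use inner--outer factorization twice \cite[Chapter~V]{NF}.
Factoring $M^T$ gives $M=OM_1$, with $O$ square and $M_1M_1^*=I_m$ almost
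everywhere on the circle. Factoring $M_1$ gives $M_1=\Theta M_0$, with
$\Theta$ square and inner, and $M_0$ outer. Put $L=O\Theta$. Then
$\|M_0\|_\infty\le1$, and $D_{M_0}=1$ almost everywhere on the circle.

Since $M_0$ is outer, there are polynomial matrices $X_k$ with
$M_0X_k\to I_m$ in $H^2$. Thus $\det(M_0X_k)\to1$ in $H^{2/m}$. By
Cauchy--Binet, the maximal minors of $M_0$ have no nonconstant common inner
factor, and in particular no common zero. The least harmonic majorant of
$\log D_{M_0}$ is nonpositive with boundary values zero, so it equals
$\log|S|$ for a singular inner function $S$. This $S$ divides all the minors
and is therefore constant. The Riesz decomposition gives \eqref{ered}.

If $h\in J(M)$, then $L^{-1}h$ is dominated by $M_0$ off the zeros of
$\det L$. These singularities are removable, so $L^{-1}h\in J(M_0)$.
The other assertions are immediate.

(ii) The function $\log(|\varphi|/c)$ is a harmonic majorant of $\log D_M$,
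whose least harmonic majorant is zero.
\end{proof}

It therefore suffices to prove Theorem~\ref{t2} for reduced matrices.
We shall also use a consequence of the local Smith form. If $P$ is a square
holomorphic matrix and $\det P$ has $k$ zeros in a disk, then the principal
parts of the functions $P^{-1}h$, with $h$ holomorphic in that disk, form a
space of dimension $k$.

\subsection{The Carleson condition}

\begin{lem}\label{lminor}
Let $M$ be reduced, with $\kappa$ locally bounded. Suppose that $V_\kappa$ is
bounded outside $\bigcup_{a\in\Sigma}\D(a,1/2)$ for some Carleson--Newman
sequence $\Sigma$. Then there is a Carleson--Newman product $b$ with
$|b|\le Ce^{-V_\kappa}$.
\end{lem}

\begin{proof}
Fix $a\in\Sigma$ and move it to the origin. Let $p$ be the Green potential
of the restriction of $\kappa$ to $|w|<0.9$. On that disk,
$\log D_M=-p+\operatorname{Re}\psi$ with $\psi$ holomorphic. The vector of
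maximal minors, multiplied by $e^{-\psi}$, has norm $e^{-p}\le1$.
The mean of $p$ over $|z|=1/2$ is at most $C$, so some coordinate $\varphi$
of this vector has $|\varphi(z_0)|\ge c$ at a point with $|z_0|=1/2$.

By Jensen's formula, $\varphi$ has at most $C$ zeros in $|z|\le0.7$.
Let $\beta_a$ be their Blaschke product. The quotient $\varphi/\beta_a$ has
no zeros in that disk, and is bounded there by its maximum on $|z|=0.8$.
Harnack's inequality gives $|\varphi/\beta_a|\ge c$ for $|z|\le1/2$.
Also $V_\kappa\le p+C$ for $|z|\le1/2$, by \eqref{et2}. Hence
\[
 |\beta_a|\le Ce^{-p}\le Ce^{-V_\kappa}\quad\text{on }\D(a,1/2),
\]
with constants independent of $a$. Take $b=\prod_{a\in\Sigma}\beta_a$.
\end{proof}

For a reduced $M$, formula \eqref{ered} gives
\begin{equation}\label{emean}
 \frac1{2\pi}\int_0^{2\pi}\log\frac1{D_M(e^{i\theta}/2)}\,\rd\theta
 =\int\min\Big\{\log\frac1{|w|},\log2\Big\}\rd\kappa(w)\asymp U_\kappa(0).
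\end{equation}

\begin{lem}\label{llimit}
Let $M$ be reduced and satisfy \textup{(C)}. Let $a_\nu\in\D$, and let $M_\nu$
be obtained from $M$ by moving $a_\nu$ to the origin. Along a subsequence,
$M_\nu\to M_\infty$ locally uniformly, with $D_{M_\infty}\not\equiv0$.
If $k$ is the least order of vanishing at $0$ of the maximal minors of
$M_\infty$, then along this subsequence
\[
 \liminf_{\nu\to\infty}\kappa(\D(a_\nu,r))\ge k,\qquad 0<r<1.
\]
\end{lem}

\begin{proof}
Montel's theorem gives the subsequence, and \eqref{emean} shows that
$D_{M_\infty}\not\equiv0$. Thus $\log D_{M_\nu}\to\log D_{M_\infty}$ locally
uniformly off a discrete set. The Riesz measure of the limit has mass $k$
at the origin. Test the Laplacians on a cutoff function that equals one near
$0$ and is supported in a sufficiently small disk.
\end{proof}

\begin{lem}\label{lC}
For a reduced matrix $M$, the following are equivalent.
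\begin{enumerate}
\item $M$ satisfies \textup{(C)}.
\item $|b|\le CD_M$ for some Carleson--Newman product $b$.
\item $bI_m=MX$ for some Carleson--Newman product $b$ and some
$X\in(H^\infty)^{n\times m}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (i). By Lemma~\ref{llimit}, there is $\delta>0$ such that
$D_M(a)<\delta$ implies $\kappa(\D(a,1/8))\ge1/2$. Let $\Sigma$ be a maximal
$1/4$-separated subset of $\{D_M<\delta\}$. Then $U_\Sigma\le CU_\kappa$,
and $V_\kappa\le\log(1/\delta)$ outside the disks $\D(a,1/2)$, $a\in\Sigma$.
Lemma~\ref{lminor} and \eqref{ered} give (ii), since $U_\kappa$ is bounded.

If (ii) holds, Wolff's theorem places $b^3$ in the ideal of maximal minors,
and the adjugate identity gives (iii). If (iii) holds, then
$|b|^m\le CD_M$, which is (ii). Finally, assume (ii), and let $\Lambda$ be
the zeros of $b$. Applying \eqref{emean} and its analogue for $b$ at every
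point gives $U_\kappa\le C(U_\Lambda+1)$.
\end{proof}

\section{Necessary conditions}\label{s3}

Throughout this section $M$ is reduced and complete, and $\gamma$ is the
constant in \eqref{egamma}.

\subsection{The degree condition}

\begin{lem}\label{lD}
$M$ satisfies \textup{(D)}. In particular, $\kappa$ is locally bounded.
\end{lem}

\begin{proof}
The constants in this proof depend only on $m$ and $n$. Suppose that
\eqref{eW} holds with $a=0$ and $r\le\eta<1/4$, but
$\kappa(\D(0,r))>d-m+1/2$, where $d=\dim W$. Condition \eqref{eW} forces
$d\ge m$. Put $k=d-m+1\ge1$. We shall reach a contradiction if $\eta$ is
small.

\smallskip
\noindent\emph{Step 1. A square matrix with $k$ zeros.}
Choose an isometry $E:\C^m\to\C^n$ at random, with the unitarily invariant
distribution, and put $P=ME$. Then $|\det P|=\xi D_M$, where $\xi(z)$ is the
product of the singular values of $\Pi(z)E$. These are at most one, so
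\begin{equation}\label{exi}
 \xi(z)|v|\le|P(z)v|_z\le|v|,\qquad v\in\C^m.
\end{equation}
For every $z$, the variable $\xi(z)$ is distributed as the modulus of a fixed
$m\times m$ minor of $E$. In particular, $\log\xi(z)$ has a finite second
moment, and its law does not depend on $z$.

Fix a smooth function $0\le\varphi\le1$ that equals one on $\D$ and is
supported in $|z|<3/2$. Put $\varphi_r(z)=\varphi(z/r)$. Almost surely,
\[
 \sum_{\det P(\lambda)=0}\varphi_r(\lambda)=\int\varphi_r\,\rd\kappa+Y,
 \qquad Y=\frac1{2\pi}\int\Delta\varphi_r\,\log\xi\,\rd A .
\]
Here $\mathbb EY=0$ and $\mathbb EY^2\le C$. If $p_0$ is the probability that
$Y>-1/2$, then
\[
 (1-p_0)/2\le\mathbb EY^-=\mathbb EY^+\le C\sqrt{p_0},
\]
so $p_0\ge c$. On this event $\det P$ has at least $k$ zeros in $|z|<3r/2$.
Let $z_0,\ldots,z_k$ be equally spaced on $|z|=7r/4$. For a small enough
$c_1>0$, the probability that $\min_j\xi(z_j)<c_1$ is less than $p_0$.
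We may therefore fix $E$ so that $\det P$ has at least $k$ zeros in
$|z|<3r/2$ and $\xi(z_j)\ge c_1$ for all $j$.

\smallskip
\noindent\emph{Step 2. A $(d+1)$-dimensional subspace of $J(M)$.}
Multiplication by $z$ acts on the space of principal parts of the functions
$P^{-1}h$ in $|z|<3r/2$. Choose an invariant subspace of dimension $k$.
Let $\mathcal R$ consist of the rational functions $v$ that are the sum of a
principal part in this subspace and a constant vector. Then
$\dim\mathcal R=m+k=d+1$, and $Pv\in(H^\infty)^m$ for $v\in\mathcal R$.

By the Cayley--Hamilton theorem, every $v\in\mathcal R$ has the form $q/p$,
where $\deg q\le k$ and $p$ is a scalar polynomial of degree $k$ with zeros
in $|z|<3r/2$. Lagrange interpolation of $q$ at $z_0,\ldots,z_k$ gives
\[
 \sup_{|z|\ge7r/4}|v(z)|\le C\max_j|v(z_j)|.
\]
Put $\|v\|=\sup_{|z|<2r}|P(z)v(z)|_z$. By \eqref{exi},
$\|Pv\|_M\le C\|v\|$.

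\smallskip
\noindent\emph{Step 3. Comparison of dimensions.}
Apply \eqref{egamma} to an Auerbach basis of $\mathcal R$. This gives a linear
map $v\mapsto g_v$ with $Pv=Mg_v$ and $\|g_v\|_\infty\le C\gamma\|v\|$.
Since $\dim\mathcal R>\dim W$, some $v$ with $\|v\|=1$ has $g_v(0)\perp W$.
For $|z|<2r$, the Schwarz lemma and \eqref{eW} give
\[
 |Pv|_z=|\Pi(z)g_v(z)|\le|g_v(z)-g_v(0)|+\eta|g_v(0)|\le5C\gamma\eta .
\]
This contradicts $\|v\|=1$ for small $\eta$. Local boundedness follows by
taking $W=\C^n$ in (D).
\end{proof}

\subsection{Points of rapid oscillation}

In this subsection and the next, $M=F$ is a row. For $s>0$, let
$\mathcal E_s$ be the set of $\lambda\in\D$ for which there are
$\lambda'\in\D(\lambda,s)$ and a unit vector $x$ with
\begin{equation}\label{eosc}
 F(\lambda')x=0,\qquad |\Pi(\lambda)x|\ge1/2.
\end{equation}

\begin{lem}\label{losc}
If $s$ is sufficiently small, every $1/4$-separated subset $\Sigma$ of
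$\mathcal E_s$ is a Carleson--Newman sequence.
\end{lem}

\begin{proof}
For $\lambda\in\Sigma$, take $\lambda'$ and $x$ as in \eqref{eosc} and put
\[
 h_\lambda(z)=\tau_\lambda\,\frac{1-\overline{\lambda'}z}{z-\lambda'}\,F(z)x,
\]
with $\tau_\lambda>0$ chosen so that $\|h_\lambda\|_F=1$. Evaluation at
$\lambda$ gives $\tau_\lambda\le2s$. Thus
\begin{equation}\label{edecay}
 |h_\lambda(z)|_z\le2s/\rho(z,\lambda'),
\end{equation}
and the norm is attained at a point $\zeta_\lambda$ with
$\rho(\zeta_\lambda,\lambda')\le2s$. For $s\le1/48$, the sequence
$Z=\{\zeta_\lambda\}$ is $1/8$-separated. It suffices to prove that
$U_Z\le4\gamma^2$.

Suppose not. Adding one point to a sequence increases its potential by at
most one, so some finite $Z'\subset Z$ satisfies
\begin{equation}\label{eZ}
 4\gamma^2<\sup U_{Z'}\le4\gamma^2+1.
\end{equation}
Let $\phi_\lambda$ be the functions \eqref{eBeur} for $Z'$, indexed so that
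$\phi_\lambda(\zeta_\lambda)=1$. Their constant $K$ depends only on $\gamma$.
All sums below run over $\zeta_\lambda\in Z'$. For signs
$\epsilon_\lambda=\pm1$, put
$h=\sum\epsilon_\lambda\phi_\lambda h_\lambda$.

Fix $z\in\D$, and let $\sqrt s<1/16$. By \eqref{edecay}, the terms with
$\rho(z,\zeta_\lambda)\ge\sqrt s$ contribute at most $4K\sqrt s$ to
$|h(z)|_z$. At most one term remains, and it contributes at most
$|\phi_\lambda(z)|\le1+2K\sqrt s$. Choose $s$ so that also $6K\sqrt s\le1$.
Then $\|h\|_F\le2$, and $h=Fg$ with $\|g\|_\infty\le2\gamma$.

The unit rows $e_\lambda=F(\zeta_\lambda)/h_\lambda(\zeta_\lambda)$ do not
depend on the signs, and $e_\lambda g(\zeta_\lambda)=\epsilon_\lambda$.
We finish with a standard averaging argument. Let $k_\lambda$ be the
normalized Szeg\H{o} kernel at $\zeta_\lambda$. The adjoint of multiplication
by $g$, as a map from $H^2(\C^n)$ to $H^2$, sends $k_\lambda e_\lambda^*$ to
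$\epsilon_\lambda k_\lambda$. Hence, for all scalars $\alpha_\lambda$,
\[
 \Big\|\sum\alpha_\lambda k_\lambda\Big\|^2
 \le4\gamma^2\Big\|\sum\epsilon_\lambda\alpha_\lambda k_\lambda e_\lambda^*\Big\|^2 .
\]
The average of the right side over all signs is
$4\gamma^2\sum|\alpha_\lambda|^2$. By duality,
$\sum|\langle\varphi,k_\lambda\rangle|^2\le4\gamma^2\|\varphi\|^2$ for all
$\varphi\in H^2$. Taking for $\varphi$ the normalized kernel at $z$ gives
$U_{Z'}(z)\le4\gamma^2$, contrary to \eqref{eZ}.
\end{proof}

\begin{lem}\label{lV}
There is a Carleson--Newman product $b$ with $|b|\le Ce^{-V_\kappa}$.
\end{lem}

\begin{proof}
Fix $s$ as in Lemma~\ref{losc}, and let $\lambda\notin\mathcal E_s$.
On $\D(\lambda,s)$, the row $F(z)$ makes an angle less than $\pi/6$ with the
complex line through $F(\lambda)$. After a constant unitary change of
coordinates, $F=f\cdot(1,\widetilde F)$ on this disk, where $f$ has no zeros,
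$\widetilde F(\lambda)=0$ and $|\widetilde F|\le1$. The density of $\kappa$
at $\lambda$ is therefore
\[
 \pi^{-1}|\widetilde F'(\lambda)|^2\le Cs^{-2}(1-|\lambda|^2)^{-2}.
\]
Let $\Sigma$ be a maximal $1/4$-separated subset of $\mathcal E_s$.
If $z\notin\bigcup_{a\in\Sigma}\D(a,1/2)$, then $\D(z,1/4)$ misses
$\mathcal E_s$. The density bound and \eqref{et2} give $V_\kappa(z)\le C$.
Now apply Lemmas~\ref{losc} and~\ref{lminor}.
\end{proof}

\subsection{Discretization of the curvature}

The error in the next lemma is bounded even when the potential is not.

\begin{lem}\label{latom}
Let $\sigma$ be locally bounded, with $U_\sigma$ finite. There are locally
bounded Blaschke sequences $\Lambda_1,\Lambda_2$ such that
\[
 \rho(\Lambda_1,\Lambda_2)\ge1/7,\qquad
 |U_{\Lambda_j}-U_\sigma|\le C\quad(j=1,2).
\]
\end{lem}

\begin{proof}
We work in the upper half-plane. For $z=x+iy$ and $w=x'+iy'$, we have
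$t(z,w)=4yy'/|z-\bar w|^2$. Put $P_z(x')=4y/((x-x')^2+y^2)$.
Direct calculation gives
\[
 0\le y'P_z(x')-t(z,w)\le3t(z,w)^2,\qquad y'\le y.
\]
Comparison with the area measure $\rd x'\rd y'/y'^2$ gives
$\int_{y'>y/2}t\,\rd\sigma\le C$. For $k\in\mathbb Z$, let $\sigma_k$ be the
projection to $\mathbb R$ of the measure $y'\rd\sigma$ restricted to
$2^k\le y'<2^{k+1}$. Together with \eqref{et2}, these estimates give
\begin{equation}\label{elevels}
 U_\sigma(z)=\sum_{k:\,2^{k+1}\le y}\int P_z\,\rd\sigma_k+O(1).
\end{equation}
This formula holds for every locally bounded measure.

Fix $\alpha\in\{1,3/2\}$, and let $N_k$ be a right-continuous distribution
function of $\sigma_k$. At each jump $x'$ of the function
$\lfloor N_k/(\alpha2^k)\rfloor$, place the point $x'+i\alpha2^k$, with
multiplicity equal to the jump. Let $\Lambda$ be the union over $k$.
An interval of length $2^k$ has $\sigma_k$-measure at most $C2^k$, so
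$\Lambda$ is locally bounded.

The projected measure $\sigma_k'$ associated with $\Lambda$ has the
distribution function $\alpha2^k\lfloor N_k/(\alpha2^k)\rfloor$, which is
within $\alpha2^k$ of $N_k$. Since $P_z$ has total variation $8/y$,
integration by parts gives
\[
 \Big|\int P_z\,\rd\sigma_k-\int P_z\,\rd\sigma_k'\Big|\le8\alpha2^k/y .
\]
Summing in \eqref{elevels} gives $|U_\Lambda-U_\sigma|\le C$, and hence the
Blaschke condition. The heights occurring for the two values of $\alpha$
differ by a factor of at least $4/3$, which gives the distance $1/7$.
\end{proof}

\begin{lem}\label{lrow}
A reduced complete row $F$ satisfies \textup{(C)}.
\end{lem}

\begin{proof}
Apply Lemma~\ref{latom} to $\sigma=\kappa/n$, and let $A_1,A_2$ be the
Blaschke products with zeros $\Lambda_1,\Lambda_2$. Take $b$ from
Lemma~\ref{lV} and put
\[
 h_j=bA_1^jA_2^{n-j},\qquad 0\le j\le n.
\]
By \eqref{eBl} and \eqref{ered},
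$|h_j|\le Ce^{-V_\kappa}e^{-U_\kappa/2}=C|F|$. Completeness gives a bounded
holomorphic $n\times(n+1)$ matrix $G$ with $(h_0,\ldots,h_n)=FG$.

We show that $G$ oscillates near every $\lambda\in\Lambda_1$. Put
$R=A_1/A_2$. The disk $\D(\lambda,1/10)$ is at distance at least $1/7-1/10$
from $\Lambda_2$. On it, \eqref{eBl} and \eqref{ered} give
\[
 |A_2|^n\ge ce^{-U_\kappa/2}\ge c|F|,\qquad |R|\le C.
\]
By local boundedness, some point of $\D(\lambda,1/20)$ is at distance at
least $c$ from $\Lambda_1$ and from the zeros of $b$. At that point
$|R|\ge c$ and $|b|\ge c$, again by \eqref{eBl}. Also $R(\lambda)=0$.

It follows that, for all $\lambda\in\Lambda_1$ and all unit vectors
$\xi\in\C^{n+1}$,
\begin{equation}\label{eindep}
 \sup_{\D(\lambda,1/20)}\Big|b\sum_{j=0}^n\xi_jR^j\Big|\ge c.
\end{equation}
Indeed, otherwise we could move $\lambda$ to the origin and pass to a limit.
This would give $b_\infty\not\equiv0$, a nonconstant $R_\infty$, and a nonzero
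polynomial $q$ with $b_\infty\,q(R_\infty)\equiv0$, which is impossible.

Now choose a unit vector $\xi\in\ker G(\lambda)$. Then
\[
 bA_2^n\sum_{j=0}^n\xi_jR^j=F\,(G-G(\lambda))\,\xi .
\]
Dividing by $A_2^n$ and using \eqref{eindep}, we obtain
$\sup_{\D(\lambda,1/20)}\|G-G(\lambda)\|\ge c$. Therefore
\[
 \int_{\D(\lambda,1/10)}\|G'\|^2\,\rd A\ge c,\qquad\lambda\in\Lambda_1,
\]
where we use the Hilbert--Schmidt norm. These disks have bounded overlap,
multiplicities included. By the Littlewood--Paley identity,
\[
 U_{\Lambda_1}(z)\le C\int_\D\log\frac1{\rho(z,w)}\,\|G'(w)\|^2\,\rd A(w)
 \le C\|G\|_\infty^2 .
\]
Since $U_\kappa=nU_{\Lambda_1}+O(1)$, condition (C) holds.
\end{proof}

\begin{rem}
Condition (D) does not imply (C). Apply Lemma~\ref{latom} to a measure whose
potential is finite but unbounded, and put $F=(A_1,A_2)/\sqrt2$. This row is
reduced. On each disk of radius $1/30$, one of $A_1/A_2$ and $A_2/A_1$ is
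bounded by a fixed constant. Thus $\kappa$ has bounded hyperbolic density,
and (D) holds. On the other hand, $|F|\le Ce^{-U_\sigma/2}$ is incompatible
with Lemma~\ref{lC}(ii).
\end{rem}

\subsection{Passage to matrices}

\begin{lem}\label{lmatrix}
Every reduced complete matrix $M$ satisfies \textup{(C)}.
\end{lem}

\begin{proof}
Let $m\ge2$, and fix a standard basis vector $e_i$ of $\C^m$. Let $M_i$ be
the $i$th row of $M$, and let $M'$ consist of the other rows. By the
Beurling--Lax theorem \cite[Chapter~V]{NF}, the kernel of $M'$ on $H^2(\C^n)$
is $\Theta H^2(\C^{n'})$, with $\Theta$ inner and $n'\le n$. Its bounded
elements are $\Theta(H^\infty)^{n'}$. Hence the finite row $F=M_i\Theta$
satisfies
\[
 I(F)=\{\varphi\in H^\infty:\varphi e_i\in I(M)\}.
\]
If $\varphi\in J(F)$, then $\varphi(z)e_i=M(z)\Theta(z)v(z)$ with $v$ bounded.
So $\varphi e_i\in J(M)=I(M)$, and $F$ is complete.

The ideal $I(F)$ contains all maximal minors of $M$, so $D_M\le C|F|$.
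Write $F=LF_0$ as in Lemma~\ref{lred}(i). Since $|L|\ge|F|$,
Lemma~\ref{lred}(ii) shows that $L$ is invertible. By Lemmas~\ref{lrow}
and~\ref{lC}, $I(F)$ contains a Carleson--Newman product $b_i$. Then
$b=b_1\cdots b_m$ satisfies $be_i\in I(M)$ for all $i$, and Lemma~\ref{lC}
gives (C).
\end{proof}

\section{Sufficient conditions}\label{s4}

\subsection{Local solutions}

\begin{lem}\label{llocal}
Let $M$ be reduced and satisfy \textup{(C)} and \textup{(D)}. There are
$s_0,K_0>0$ such that, for every $a\in\D$ and $h\in J(M)$, the equation $Mg=h$
has a holomorphic solution on $\D(a,s_0)$ with $|g|\le K_0\|h\|_M$.
\end{lem}

\begin{proof}
Otherwise there are points $a_\nu$ at which the assertion fails with
$s_0=1/\nu$ and $K_0=\nu$. Take $M_\nu\to M_\infty$ and $k$ as in
Lemma~\ref{llimit}. Let $\Pi_\nu,\kappa_\nu,|\cdot|_z$ refer to $M_\nu$.
Choose a coordinate isometry $E:\C^m\to\C^n$ such that $\det(M_\infty E)$
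vanishes to order exactly $k$ at $0$. Fix $s\in(0,1)$ such that it has no
other zero in $|z|\le s$, and put $P=M_\nu E$. For large $\nu$, $\det P$ has
exactly $k$ zeros in $|z|<s$, and $\|P^{-1}\|\le C$ on $|z|=s$.

For $h\in J(M_\nu)$ and $|z|<s$, put
\[
 w_h(z)=\frac1{2\pi i}\int_{|\zeta|=s}
 \frac{P(\zeta)^{-1}h(\zeta)}{\zeta(\zeta-z)}\,\rd\zeta,
 \qquad Th=h-zPw_h .
\]
Then $|w_h|\le C_1\|h\|_{M_\nu}$ for $|z|\le s/2$, with $C_1$ independent of
$\nu$. By Cauchy's formula, $P^{-1}Th$ is the sum of the principal parts of
$P^{-1}h$ and a constant vector. The range $\mathcal V$ of $T$ therefore has
dimension at most $m+k$. Give it the norm $\|v\|=\sup_{|z|\le s/2}|v(z)|_z$.
Then $\|Th\|\le(1+C_1)\|h\|_{M_\nu}$.

Define $\tau:\C^n\to\mathcal V$ by $\tau x=T(M_\nu x)$. Fix $r\le\eta$ with
$2r\le s/2$ and $2rC_1\le\eta/2$, where $\eta$ comes from (D). Since
$M_\nu x=\tau x+zPw_{M_\nu x}$,
\begin{equation}\label{etau}
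 |\Pi_\nu(z)x|\le\|\tau x\|+\tfrac12\eta|x|,\qquad |z|<2r.
\end{equation}
By John's theorem, $\mathcal V$ has a Hilbert norm with
$\|v\|\le\|v\|_2\le\sqrt{m+k}\,\|v\|$. Using this norm, let $W$ be the span of
the right singular vectors of $\tau$ whose singular values exceed $\eta/2$.
By \eqref{etau}, $W$ satisfies \eqref{eW}. For large $\nu$,
Lemma~\ref{llimit} and (D) give
\[
 k-\tfrac12<\kappa_\nu(\D(0,r))\le\dim W-m+\tfrac12 .
\]
Thus $\dim W\ge m+k\ge\dim\mathcal V$. It follows that $\tau$ is onto and has
a right inverse of norm at most $2\sqrt{m+k}/\eta$.

Given $h$, choose $x$ with $\tau x=Th$ and $|x|\le C\|h\|_{M_\nu}$. Then
\[
 h=M_\nu\big(x+zE(w_h-w_{M_\nu x})\big).
\]
This solution is bounded on $|z|<s/2$ by $C\|h\|_{M_\nu}$, with $C$
independent of $\nu$. This contradicts the choice of $a_\nu$.
\end{proof}

\subsection{Proof of the matrix criterion}

\begin{proof}[Proof of Theorem~\ref{t2}]
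By Lemma~\ref{lred}, we may assume that $M$ is reduced.

(i) Necessity is the content of Lemmas~\ref{lD}, \ref{lrow}
and~\ref{lmatrix}. Conversely, assume (C) and (D), and let $h\in J(M)$.
Take $b$ and $X$ from Lemma~\ref{lC}(iii). Choose $\Omega$ as in
Lemma~\ref{lcluster}, with components of diameter less than $s_0$.
Applying Lemma~\ref{llocal} on each component gives a bounded holomorphic
$\varphi$ on $\Omega$ with $M\varphi=h$. Write $\varphi=g+b\psi$ by
Lemma~\ref{lcluster}(ii). Then $h-Mg$ vanishes at the zeros of $b$, counting
multiplicities. Hence $h-Mg=by$ with $y\in(H^\infty)^m$, and $h=M(g+Xy)$.

(ii) Suppose that $J(M)=I(M')$ for a finite matrix $M'$. Then $M=M'Y$ with $Y$
bounded, and the columns of $M'$ lie in $J(M)$. So $D_{M'}\asymp D_M$, and
$M'$ is complete. Write $M'=L'M_0'$ as in Lemma~\ref{lred}(i). Since
$|\det L'|\ge cD_M$, Lemma~\ref{lred}(ii) gives $|\det L'|\ge c$. Thus
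$D_{M_0'}\le CD_M$. By part (i), $M_0'$ satisfies (C), and so does $M$ by
Lemma~\ref{lC}(ii).

Conversely, assume (C). Take $b,X$ from Lemma~\ref{lC}(iii), and $K,\Omega$
from Lemma~\ref{lcluster}. For a component $\Omega_\nu$ of $\Omega$, consider
the holomorphic functions $h$ on $\Omega_\nu$ with $\sup|h(z)|_z<\infty$,
normed by this supremum. Their quotient by the functions vanishing at the
zeros of $b$, with multiplicities, has dimension at most $mK$. Lift an
Auerbach basis of the quotient to functions $h_{\nu,j}$ of norm at most two.
Add zero functions so that $1\le j\le mK$.

By Lemma~\ref{lcluster}(ii), there are $h_j\in(H^\infty)^m$ and bounded
$\psi_j$ with $h_{\nu,j}=h_j+b\psi_j$ on every $\Omega_\nu$. The identity
$bI_m=MX$ gives $|b(z)y|_z\le C|y|$ for all $y\in\C^m$. Hence $|h_j(z)|_z$ is
bounded on $\Omega$. It is also bounded outside $\Omega$, where $|b|\ge c$.
Thus $h_j\in J(M)$.

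If $h\in J(M)$, then $h\equiv\sum_j\alpha_{\nu,j}h_{\nu,j}$ modulo $b$ on
$\Omega_\nu$, with constants $|\alpha_{\nu,j}|\le\|h\|_M$. Another use of
Lemma~\ref{lcluster}(ii) gives $g_j\in H^\infty$ congruent to $\alpha_{\nu,j}$
on every $\Omega_\nu$. Then $h-\sum_jg_jh_j\in b(H^\infty)^m$. So $J(M)$ is
generated by the $h_j$ and $be_1,\ldots,be_m$.
\end{proof}

\section{Factorization of ideals}\label{s5}

\subsection{Multiplication by an elementary ideal}

\begin{lem}\label{lprod}
Let $F$ be a nonzero row, $b$ an interpolating Blaschke product, and
$u\in H^\infty$. Then $J\big((bF,uF)\big)=bJ(F)+uJ(F)$.
\end{lem}

\begin{proof}
One inclusion is clear. For the other, we may assume that $F$ is reduced and
$\|u\|_\infty\le1$. Let $h\in H^\infty$ satisfy $|h|\le(|b|+|u|)|F|$.
The smooth vector $x=F^*h/|F|^2$ satisfies $Fx=h$ and $|x|\le|b|+|u|$.

Let $\Lambda$ be the zeros of $b$, with the functions $\phi_\lambda$ of
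\eqref{eBeur}. Choose $\theta\in(0,1/4)$ so small that the disks
$\D(\lambda,\theta)$ are disjoint and that $|\phi_\lambda|\ge1/2$ on
$\D(\lambda,\theta)$. Put $r_\lambda=\theta|u(\lambda)|$. By the Schwarz
lemma, $|u|\asymp r_\lambda$ on $\D(\lambda,r_\lambda)$, and
\begin{equation}\label{ebu}
 |b(z)|+|u(z)|\le C\big(\rho(z,\lambda)+r_\lambda\big),
 \qquad z\in\D,\ \lambda\in\Lambda.
\end{equation}
For $r_\lambda>0$, choose a smooth cutoff $0\le\vartheta_\lambda\le1$,
supported in $\D(\lambda,r_\lambda)$ and equal to one on
$\D(\lambda,r_\lambda/2)$, with
$|\nabla\vartheta_\lambda|\le C/(r_\lambda(1-|\lambda|))$. Put
$\vartheta=\sum\vartheta_\lambda$. We have $|u|\le C|b|$ where
$\vartheta\ne1$, and $|b|\le C|u|$ where $\vartheta\ne0$. Therefore
$(1-\vartheta)h/b$ and $\vartheta h/u$ are bounded by $C|F|$. They are smooth,
since $h(\lambda)=0$ whenever $r_\lambda=0$.

The function $\omega_\lambda=x\,\bar\partial\vartheta_\lambda/(bu)$ is bounded
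by $C/(r_\lambda^2(1-|\lambda|))$. It is supported within Euclidean distance
$Cr_\lambda(1-|\lambda|)$ of $\lambda$. Put
\[
 g_\lambda(z)=\frac{\phi_\lambda(z)}\pi
 \int\frac{\omega_\lambda(\zeta)}{\phi_\lambda(\zeta)(z-\zeta)}\,\rd A(\zeta).
\]
Then $\bar\partial g_\lambda=\omega_\lambda$, and
\[
 |g_\lambda(z)|\le
 \frac{C|\phi_\lambda(z)|(1-|\lambda|)}{|z-\lambda|+r_\lambda(1-|\lambda|)}
 \le\frac{C|\phi_\lambda(z)|}{\rho(z,\lambda)+r_\lambda}.
\]
The sum $g=\sum g_\lambda$ converges locally boundedly. It satisfies
$\bar\partial g=x\,\bar\partial\vartheta/(bu)$, and $(|b|+|u|)|g|\le C$ by
\eqref{eBeur} and \eqref{ebu}. Hence
\[
 h_1=(1-\vartheta)h/b+uFg,\qquad h_2=\vartheta h/u-bFg
\]
are holomorphic and belong to $J(F)$, and $h=bh_1+uh_2$.
\end{proof}

\subsection{Factorization of the modulus}

\begin{lem}\label{lmod}
If a reduced row $F$ satisfies \textup{(C)}, there are interpolating Blaschke
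products $b_j$ and functions $u_j\in H^\infty$ with
$|F|\asymp\prod_{j=1}^N(|b_j|+|u_j|)$ on $\D$.
\end{lem}

\begin{proof}
\noindent\emph{Step 1. Adding a constant to a product.}
Let $\lambda_1,\ldots,\lambda_l\in\C$, where $l\ge1$, and let
$\varepsilon_1,\ldots,\varepsilon_l,\mu\ge0$. Let $r(z)$ be the least $r\ge0$
with $\prod_i(|z-\lambda_i|+\varepsilon_i+r)\ge\mu$. Then
$r(z)\le\mu^{1/l}$ and $|r(z)-r(z')|\le|z-z'|$. Consequently,
\begin{equation}\label{eadd}
\begin{aligned}
 \mu+\prod_i\big(|z-\lambda_i|+\varepsilon_i\big)
 &\asymp\prod_i\big(|z-\lambda_i|+\varepsilon_i+r(z)\big)\\
 &\asymp\prod_i\big(|z-\lambda_i|+\varepsilon_i+r(\lambda_i)\big),
\end{aligned}
\end{equation}
with constants depending only on $l$.

\smallskip
\noindent\emph{Step 2. One cluster.}
Take a Carleson--Newman product $b$ with $|b|\le C|F|$, and take $\Omega$
from Lemma~\ref{lcluster}. Outside $\Omega$ we have $|F|\asymp1$. Let $S$ be
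the closure of a component of $\Omega$. After moving a point of $S$ to the
origin, $S\subset\{|z|\le1/4\}$. Let $p$ be the monic polynomial whose zeros
are the $k\le K$ zeros of $b$ in $S$. By \eqref{eBl}, $|p|\le C|b|$ on $S$.
So $Q_0=(p,F)$ satisfies $|Q_0|\asymp|F|$ on $S$.

For $1\le j\le k$, let $\lambda_j$ minimize $|Q_{j-1}|$ on $S$, and put
\[
 Q_j(z)=\frac{Q_{j-1}(z)-Q_{j-1}(\lambda_j)}{z-\lambda_j}.
\]
These functions are bounded on $\D$ by a constant depending only on $K$.
By minimality,
\[
 |Q_{j-1}(z)|\le|Q_{j-1}(\lambda_j)|+|z-\lambda_j|\,|Q_j(z)|
 \le3|Q_{j-1}(z)|,\qquad z\in S.
\]
The first coordinate of $Q_k$ is $1$, so $|Q_k|\asymp1$. Downward induction
using \eqref{eadd} gives numbers $0\le\varepsilon_j\le C$ with
\begin{equation}\label{eS}
 |F(z)|\asymp\prod_{j=1}^k\big(\rho(z,\lambda_j)+\varepsilon_j\big),
 \qquad z\in S,
\end{equation}
uniformly over the components.

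Each factor in \eqref{eS} is comparable to one when $z$ lies outside the
component. Indeed, the geodesic segment from $\lambda_j$ to $z$ meets the
boundary of the component. At the meeting point $|F|\asymp1$, so every factor
is at least $c$ there.

\smallskip
\noindent\emph{Step 3. Assembly.}
Let $\Lambda'$ be the sequence of all the points $\lambda_j$, over all
components, and write $\varepsilon_\lambda$ for the attached numbers.
Its points can be matched with the zeros of $b$ at distance at most $1/4$,
so it is Carleson--Newman. By Step~2,
\[
 |F(z)|\asymp\prod_{\lambda\in\Lambda',\ \rho(z,\lambda)<1/2}
 \big(\rho(z,\lambda)+\varepsilon_\lambda\big),\qquad z\in\D,
\]
and the number of factors is bounded. Split $\Lambda'$ into interpolating
sequences, with Blaschke products $b_1,\ldots,b_N$. Choose $u_j\in H^\infty$
with $u_j(\lambda)=\varepsilon_\lambda$ at the zeros of $b_j$. If $\lambda$ is
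a zero of $b_j$ nearest to $z$, then $|b_j(z)|\asymp\rho(z,\lambda)$ and
$|u_j(z)-\varepsilon_\lambda|\le C\rho(z,\lambda)$. Hence
$|b_j(z)|+|u_j(z)|\asymp\rho(z,\lambda)+\varepsilon_\lambda$. The other zeros
of $b_j$ are at distance at least $c$ from $z$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{lprod} and induction on $N$, every nonzero ideal of the form
\eqref{efact} satisfies $I=J$. Conversely, let $F=(f_1,\ldots,f_n)$, and
suppose that $J(F)$ is finitely generated. This holds in particular if
$I(F)=J(F)$. Write $F=u_0F_0$ with $F_0$ reduced. By Theorem~\ref{t2}(ii),
$F_0$ satisfies (C). Take $b_j,u_j$ from Lemma~\ref{lmod}. The natural
generators of the ideal \eqref{efact} form a row of norm comparable to $|F|$.
Since this row is complete, the ideal \eqref{efact} equals $J(F)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
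Part (i) follows from Theorem~\ref{t1}. In (ii), the factor $u_0$ in
$F=u_0F_0$ is invertible. If the infimum were zero, Lemma~\ref{llimit} applied
to $F_0$ would give a limit with $k\ge n$. But (D), with $W=\C^n$, gives
$\kappa(\D(a,\eta))\le n-1/2$ for all $a$.
\end{proof}

\section{Slice regular functions}\label{s6}

Fix orthogonal imaginary units $i,j$, and identify the slice of $\B$ in
$\mathbb R+i\mathbb R$ with $\D$. For a holomorphic function $F$, scalar or
matrix valued, put $\widehat F(z)=\overline{F(\bar z)}$ entrywise.
Each $f\in H^\infty(\B)$ restricts to $F+Gj$ with $F,G\in H^\infty$, and each
such pair has a unique extension $\operatorname{ext}(F+Gj)\in H^\infty(\B)$;
see \cite[Lemmas~1.3 and~1.21]{GSS}. Put
\begin{equation}\label{echi}
 \chi(f)=\begin{pmatrix}F&G\\-\widehat G&\widehat F\end{pmatrix},\qquad
 M=[\,\chi(f_1)\ \cdots\ \chi(f_n)\,].
\end{equation}
We use two facts from \cite[Proposition~3.1]{Lin}. First, $\chi$ is a real
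algebra homomorphism. Second, for each $z\in\D$ there is a map $v\mapsto q$
from the unit rows of $\C^2$ onto the conjugacy sphere $[z]$ such that
$|v\chi(f)(z)|=|f(q)|$ for all $f$.

The singular values of $M(z)$ are therefore the minimum and the maximum of
$(\sum_\ell|f_\ell|^2)^{1/2}$ on $[z]$. For real $z$ the sphere is a point,
so $D_M\not\equiv0$ by the identity principle. Moreover, $f\in\mathcal J$ if
and only if both columns of $\chi(f)$ lie in $J(M)$.

\begin{proof}[Proof of Theorem~\ref{t3}]
(i) Let $\iota(f)$ be the first column of $\chi(f)$. Then $\iota$ is a
real-linear bijection of $H^\infty(\B)$ onto $(H^\infty)^2$, and
$\iota(f\ast g)=\chi(f)\iota(g)$. Hence $\iota(\mathcal I)=I(M)$.

Put $J_0=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
The identity $J_0\widehat{\chi(f_\ell)}=\chi(f_\ell)J_0$ shows that $J(M)$ is
invariant under $h\mapsto J_0\widehat h$. The second column of $\chi(f)$ is
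$-J_0\widehat{\iota(f)}$. Hence $\iota(\mathcal J)=J(M)$, and the first
assertion follows from Theorem~\ref{t2}(i).

If finitely many functions generate $\mathcal J$, the columns of their
matrices generate $J(M)$. If finitely many vectors generate $J(M)$, their
preimages under $\iota$ generate $\mathcal J$. So the second assertion follows
from Theorem~\ref{t2}(ii).

(ii) Choose $i$ in the preserved slice, and let $F$ be the row of
restrictions. Each $\chi(f_\ell)$ is diagonal, so
\[
 I(M)=I(F)\oplus I(\widehat F),\qquad J(M)=J(F)\oplus J(\widehat F).
\]
Since $F$ and $\widehat F$ are complete together, Theorem~\ref{t1} applies.

(iii) Suppose that every $f\in\mathcal J$ has a power in $\mathcal I$.
We show that $M$ is complete, so that (C) and (D) hold. The norm
$\|\iota(f)\|_M$ makes $\mathcal J$ a real Banach space. For integers
$N,K\ge1$, consider the set of $f\in\mathcal J$ such that
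\[
 f^{\ast N}=\sum_\ell f_\ell\ast g_\ell
 \quad\text{with}\quad\max_\ell\|g_\ell\|_\infty\le K .
\]
These sets are closed by Montel's theorem. By Baire's theorem, one of them
has an interior point $f_0$. For any $f\in\mathcal J$, the polynomial
$x\mapsto(f_0+xf)^{\ast N}$ takes values in $\mathcal I$ for small real $x$.
Its leading coefficient $f^{\ast N}$ therefore lies in $\mathcal I$.

Let $H$ be any $2\times2$ matrix with columns in $J(M)$. The conjugate-linear
involution $H\mapsto J_0\widehat HJ_0^{-1}$ preserves the space of such
matrices, and its fixed points there form $\chi(\mathcal J)$. Hence
$H=H_1+iH_2$ with $H_1,H_2\in\chi(\mathcal J)$. The columns of the polynomial
$(H_1+xH_2)^N$ lie in $I(M)$ for real $x$, and therefore for $x=i$.

Take for $H$ the matrix with $h\in J(M)$ in column $\mu$ and zero in the
other column. Then $H^N=h_\mu^{N-1}H$, so $h_\mu^{N-1}h\in I(M)$ for all
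$h\in J(M)$. Replace $h$ by $h^0+xh$, where $h^0$ is a column of $M$. The
coefficient of $x$ is $(h^0_\mu)^{N-1}h$ plus a multiple of $h^0$. Thus
\[
 M_{\mu\nu}^{N-1}J(M)\subset I(M)\qquad\text{for every entry }M_{\mu\nu}.
\]
By \eqref{esphere}, the functions $M_{\mu\nu}^{N-1}$ satisfy the corona
condition. Carleson's theorem gives $J(M)\subset I(M)$.
\end{proof}

\begin{rem}
The counterexample of \cite{XYY} uses the generators
$f_1=\operatorname{ext}(B_1^2)$ and $f_2=\operatorname{ext}(B_2^2)$.
Here $B_1,B_2$ are interpolating Blaschke products without common zeros,
$|B_1|+|\widehat B_1|\ge c$, and $B_2\to0$ along the zeros of $B_1$.
Thus \eqref{esphere} holds. The row $(B_1^2,B_2^2)$ satisfies (C) by
Lemma~\ref{lC}, but violates Corollary~\ref{c1}(ii). So (C) does not imply
(D), and Theorem~\ref{t3}(iii) accounts for the counterexample.

Now replace $f_2$ by $\operatorname{ext}(B_2^2+B_1B_2j)$. The matrix becomes
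\[
 M=\begin{pmatrix}B_1^2&0&B_2^2&B_1B_2\\
 0&\widehat B_1^{\,2}&-\widehat B_1\widehat B_2&\widehat B_2^{\,2}\end{pmatrix}.
\]
Write $1=\alpha B_1^2+\beta\widehat B_1^{\,2}$ by the corona theorem.
Multiplying a column by $\beta\widehat B_1^{\,2}$ and subtracting multiples of
the first two columns isolates its first entry. Hence
\[
 I(M)=I(B_1,B_2)^2\oplus I(\widehat B_1,\widehat B_2)^2,
\]
and $\mathcal I=\mathcal J$ by Theorem~\ref{t1}. The set $\mathcal J$ is the
same as for the original pair. Yet $I(B_1,B_2)^2$ contains no interpolating
Blaschke product, because its elements and their invariant derivatives tend
to zero along the zeros of $B_1$. Two slice regular generators can therefore
produce the higher-order behavior that needs three holomorphic ones.
\end{rem}

\end{document}
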